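\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lm]{Example}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\mK}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gS}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\OO}{\Omega[[s]]}
\newcommand{\KK}{\Omega((s))}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Lie}{Lie}
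\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The generalised argument shift conjecture]{The generalised argument shift conjecture for solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\q$ be a Lie algebra over an algebraically closed field of characteristic zero. Each $a\in\q^*$ defines a constant Poisson bracket $\{\,\,,\,\}_a$ on $\gS(\q)$, which is compatible with the Lie--Poisson bracket. Bolsinov and Zhang conjectured that, for regular $a$, there are $\frac12(\dim\q+\ind\q)$ algebraically independent polynomials commuting with respect to both brackets. We prove this for every solvable Lie algebra and every $a$, regular or not.

The functions missing from the Mishchenko--Fomenko subalgebra are obtained as invariants of the Lie algebras $\q[t]/(p)$, where $p=(t-\alpha)^k$ and $\alpha$ is an eigenvalue of the pencil. They depend on a polarising subalgebra and are, in general, only rational. A fixed point argument provides a polarising subalgebra for which they can be replaced by polynomials.
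\end{abstract}
\maketitle

\section*{Introduction}

Let $\q$ be a finite-dimensional Lie algebra over an algebraically closed field $\mK$ of characteristic zero, and let $a\in\q^*$. On $\gS(\q)=\mK[\q^*]$, there are two compatible Poisson brackets,
\[
\{f,g\}(x)=x([d_xf,d_xg]) \quad\text{and}\quad \{f,g\}_a(x)=a([d_xf,d_xg]).
\]
A subalgebra on which both of them vanish will be called {\it $a$-commutative}. Its transcendence degree is at most $\bb(\q)=\frac12(\dim\q+\ind\q)$, and the subalgebra is {\it complete} if this bound is attained.

For regular $a$, the shifts $c(x+ta)$ of the coadjoint invariants $c$ give an $a$-commutative subalgebra $\cF_a$, introduced by Mishchenko and Fomenko \cite{MF}. By a theorem of Bolsinov \cite{Bo}, it is complete exactly when the singular elements of $\q^*$ form a subset of codimension at least two. Solvable Lie algebras often violate this condition. If one asks for commutativity with respect to the first bracket only, then a complete subalgebra always exists. This is due to Vergne \cite{Ve} for nilpotent $\q$ and to Sadetov \cite{Sa} in general.

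The {\it generalised argument shift conjecture} of Bolsinov and Zhang \cite{BZ} asserts that a complete $a$-commutative subalgebra exists for every $\q$ and every regular $a$. It appears also in the list of open problems \cite[Sect.~5.2]{BMMT}. It has been verified in small dimensions and for particular series \cite{BZ}, and for nilpotent Lie algebras of dimension seven \cite{Vo}. Following an idea of Arkhangel'skii \cite{Ar}, Izosimov \cite{Iz} enlarged $\cF_a$ by the shifts of the fundamental semi-invariant, see also \cite{Ko1}. His algebra is complete if and only if, at a general point of each singular divisor, the stabiliser is the direct sum of the non-Abelian two-dimensional Lie algebra and an Abelian one of dimension $\ind\q$. A nilpotent Lie algebra has no such stabilisers. Local solutions of the problem exist, see \cite[Sect.~5]{BZ} and \cite{Ko2}, but their construction does not yield polynomials. As far as we know, the conjecture was not settled even for nilpotent Lie algebras.

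Suppose that $\q$ is solvable. We do not assume that it is algebraic. Our results are the following.
\begin{itemize}
\item[$\diamond$] For every $a\in\q^*$, there is a complete $a$-commutative subalgebra of $\gS(\q)$, see Theorem~\ref{main}.
\item[$\diamond$] The analogous statement holds if $\{\,\,,\,\}_a$ is replaced by the constant bracket given by any $2$-cocycle of $\q$, see Corollary~\ref{cocycle}.
\end{itemize}

The starting point is an idea from Yakimova's paper \cite{Y}. There the commuting functions of a Poisson pencil are assembled from the invariants of the Lie algebras $\q[t]/(p)$, with $p$ varying. Each root of $p$ contributes the invariants of a Takiff algebra, and these are built from Taylor coefficients of elements of $\gS(\q)$. We let $p$ depend on the point $x\in\q^*$. Its roots are the values $\alpha$ for which $x+\alpha a$ is singular. The jet of the line $x+ta$ at $t=\alpha$ is then a very special point for the action of $\q[t]/((t-\alpha)^k)$, and the subvariety swept out by the orbits of such jets has additional invariants. They account for the Jordan blocks of the pencil.

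The additional invariants do not commute with each other. We keep those that come from the base of an equivariant Lagrangian fibration of the generic coadjoint orbit. A computation with residues, in the spirit of the Adler--Kostant--Symes scheme for loop algebras \cite{RS}, shows that they commute and that there are enough of them (Sections~\ref{sec-res} and~\ref{sec-cur}). For nilpotent $\q$, this is essentially the whole proof.

If a torus is present, then the invariants are ratios of semi-invariants, and for an arbitrary fibration they cannot be replaced by polynomials, see Example~\ref{osc}. Therefore we construct in Section~\ref{sec-pol} a family of Lagrangian fibrations, indexed by the chambers of a real hyperplane arrangement. In Section~\ref{sec-bal}, Brouwer's theorem is used to find a member of the family for which the denominators can be cancelled.

\section{Preliminaries on solvable groups and Lie algebras}\label{sec-prel}

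For $x\in\q^*$, set $\hat x(\xi,\eta)=x([\xi,\eta])$. The kernel of $\hat x$ is the stabiliser $\q_x$, and
\begin{equation}\label{b}
\bb(\q)=\dim\q-\tfrac12\max_{x}\rk\hat x .
\end{equation}
An element $x$ is {\it regular} if $\rk\hat x$ is maximal, and {\it singular} otherwise.

\subsection{Invariants}
Let a connected solvable group $G=T\ltimes G_u$, where $T$ is a torus and $G_u$ is unipotent, act on an irreducible affine variety $X$. A {\it semi-invariant of weight $w$} is a nonzero $\Phi\in\mK[X]^{G_u}$ such that $\Phi(h^{-1}z)=w(h)\Phi(z)$ for all $h\in T$. We use the following standard facts, see \cite{PV}.
\begin{itemize}
\item[{\sf (I1)}] (Rosenlicht) A smooth dense open $G$-stable subset of $X$ admits a smooth morphism, whose fibres are the $G$-orbits, onto a variety with function field $\mK(X)^G$.
\item[{\sf (I2)}] The $G_u$-orbits are closed, and any nonzero $G_u$-stable ideal of $\mK[X]$ contains a nonzero $G_u$-invariant. The field $\mK(X)^{G_u}$ is the quotient field of $\mK[X]^{G_u}$. Any nonzero element of $\mK(X)^G$ is a ratio of two semi-invariants of equal weight.
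\end{itemize}
The third fact holds over any field of characteristic zero, for a split torus $T$.
\begin{itemize}
\item[{\sf (I3)}] Let $T$ act on a unipotent group $N$ preserving a closed subgroup $N'$. Then $N/N'$ is $T$-equivariantly isomorphic to $\n/\n'$, and $N\to N/N'$ has a $T$-equivariant section.
\end{itemize}
To see this, join $\n'$ to $\n$ by a chain of $T$-stable subalgebras, each of codimension one in the next. Choose a complementary weight vector at each step and multiply the corresponding one-parameter subgroups.

\begin{lm}\label{fixed}
Suppose that a subtorus $T'\subset T$ acts trivially on $\mK[X]^{G_u}$. Then $X$ has a dense open $G$-stable subset, each point of which is $G_u$-conjugate to a $T'$-fixed point.
\end{lm}
\begin{proof}
Take the set of points $z$ such that $\dim G_uz$ is maximal. The groups $G_u$ and $T'G_u$ have the same rational invariants, hence the same maximal orbit dimension. Since $G_uz$ is closed, $T'G_uz=G_uz$. The stabiliser of $z$ in $T'G_u$ therefore projects onto $T'$ and contains a maximal torus of $T'G_u$.
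\end{proof}

\subsection{Leading terms and limits}
Let $\ca$ be a subalgebra of a polynomial ring and $\ca_{\le k}$ the space of its elements of degree at most $k$. Fix a monomial order. The following conditions are equivalent:
\begin{itemize}
\item[{\sf (a)}] $\trdeg\ca\ge b$;
\item[{\sf (b)}] there is $c>0$ such that $\dim\ca_{\le k}\ge ck^b$ for all large $k$;
\item[{\sf (c)}] the leading exponents of elements of $\ca$ generate a lattice of rank at least $b$.
\end{itemize}
Indeed, monomials in $b$ independent elements give {\sf (a)}$\Rightarrow${\sf (b)}. The elements of $\ca_{\le k}$ have $\dim\ca_{\le k}$ different leading exponents, which gives {\sf (b)}$\Rightarrow${\sf (c)}. Finally, polynomials with linearly independent leading exponents are algebraically independent.

Limits of commutative subalgebras, as in part {\sf (ii)} below, go back to \cite{Vi}. Bi-involution for singular $a$ is also studied in \cite{Lo}.

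\begin{lm}\label{lim}
{\sf (i)} Let $\q'\subset\q$ be an ideal of codimension one and $a'=a|_{\q'}$. If $\gS(\q)$ has an $a$-commutative subalgebra of transcendence degree $b$, then $\gS(\q')$ has an $a'$-commutative subalgebra of transcendence degree at least $b-1$.

{\sf (ii)} Let $\mK'$ be the field of Puiseux series in $\varepsilon$ over $\mK$, and let $a,a_1\in\q^*$. If $\gS(\q)\otimes\mK'$ has a complete $(a+\varepsilon a_1)$-commutative $\mK'$-subalgebra, then $\gS(\q)$ has a complete $a$-commutative subalgebra.
\end{lm}
\begin{proof}
{\sf (i)} Write $\gS(\q)=\gS(\q')[h]$. If two polynomials have leading terms $fh^k$ and $gh^l$, then the coefficient of $h^{k+l}$ in either of their brackets is the corresponding bracket of $f$ and $g$. Hence the leading coefficients generate an $a'$-commutative subalgebra. Now use {\sf (c)} for a lexicographic order in which $h$ comes first.

{\sf (ii)} Take the elements of the given subalgebra that involve no negative powers of $\varepsilon$, and put $\varepsilon=0$. The result is an $a$-commutative subalgebra. This operation preserves the dimension of a finite-dimensional subspace and does not raise degrees, so {\sf (b)} applies.
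\end{proof}

\subsection{A reduction}
Consider the following condition.
\begin{itemize}
\item[$(\ast)$] $\q=\Lie Q$, where $Q=T\ltimes N$ with $T$ a torus and $N$ unipotent, and a general point of $\q^*$ is conjugate to a $T$-fixed point.
\end{itemize}

\begin{prop}\label{red}
Suppose that a complete $a$-commutative subalgebra exists whenever $\mK$ is uncountable, $\q$ satisfies $(\ast)$, and $a$ is regular. Then it exists for all $\mK$, all solvable $\q$, and all $a$.
\end{prop}
\begin{proof}
The field $\mK'$ of Lemma~\ref{lim} is algebraically closed and uncountable, and $a+\varepsilon a_1$ is regular if $a_1$ is. Hence the conclusion holds for all $\mK$ and $a$, provided that $\q$ satisfies $(\ast)$.

For an arbitrary solvable $\q$, argue by induction on the dimension. Suppose that a nonzero $f\in\gS(\q)$ is an eigenvector of $\q$ with a character $\chi\ne0$. If $f(x)\ne0$, then $\q_x\subset\ker\chi$, so the restriction of $\hat x$ to $\ker\chi$ has rank $\rk\hat x-2$. By \eqref{b}, $\bb(\ker\chi)=\bb(\q)$, and a complete subalgebra for $\ker\chi$ serves for $\q$ as well.

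Suppose that there is no such $f$. Embed $\q$ in some $\gt{gl}_n$, and let $Q$ be the smallest algebraic subgroup whose Lie algebra $\bar\q$ contains $\q$. It is connected and solvable, say $Q=T\ltimes N$, and $[\bar\q,\bar\q]=[\q,\q]$, see \cite[Sect.~7]{Bor}. The subalgebra $\q+\gt t$ is the sum of $\gt t$ and a $T$-stable subalgebra of $\n$. It is therefore algebraic and equal to $\bar\q$.

Every semi-invariant of $Q$ in $\gS(\q)$ is killed by $\q$, hence fixed by $Q$. By Lemma~\ref{fixed}, a general $x\in\q^*$ is fixed by a conjugate $T'$ of $T$. Let $\bar x\in\bar\q^*$ be any extension of $x$. Since $\bar\q=\q+\gt t'$ and $\gt t'$ is Abelian, $\gt t'$ lies in the stabiliser of $\bar x$. It follows that $\bar\q$ satisfies $(\ast)$, and that the forms defined by $x$ and $\bar x$ have equal rank. Thus $\bb(\bar\q)=\bb(\q)+\dim(\bar\q/\q)$. It remains to apply Lemma~\ref{lim}{\sf (i)} along a chain of ideals from $\bar\q$ to $\q$.
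\end{proof}

From now on and up to Theorem~\ref{main}, we assume that $\mK$ is uncountable, that $\q$ satisfies $(\ast)$, and that $a$ is regular.

\section{A family of polarising subalgebras}\label{sec-pol}

\subsection{The generic orbit}
By $(\ast)$, general $Q$-orbits in $\q^*$ are $N$-orbits. Hence $\cz:=\gS(\q)^Q$ equals $\gS(\q)^N$, and $\trdeg\cz=\ind\q$ by {\sf (I1)} and {\sf (I2)}. Let $\F$ be the quotient field of $\cz$. The spectrum $Y$ of $\F{\cdot}\gS(\q)\subset\mK(\q^*)$ is a closed $\F$-subvariety of $\q^*\otimes\F$.

\begin{lm}\label{gamma}
The variety $Y$ is the $N$-orbit of a $T$-fixed point $\gamma\in Y(\F)$. The torus $T$ acts trivially on the stabiliser $\n_\gamma$.
\end{lm}
\begin{proof}
The only $N$-invariants in $\overline\F[Y]$ are the constants. By {\sf (I2)}, there are no proper nonzero $N$-stable ideals, so $Y$ is a single orbit over $\overline\F$. It contains the generic point of $\q^*$. Hence it consists of regular elements, and $Y^T\ne\varnothing$ by $(\ast)$. According to {\sf (I3)}, $Y^T$ is a homogeneous space of $N^T$. In characteristic zero, a homogeneous space of a unipotent group has a rational point \cite[Sect.~15]{Bor}. This gives $\gamma$. The stabiliser of a regular element is Abelian \cite{DV}, and $\q_\gamma=\gt t\oplus\n_\gamma$.
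\end{proof}

In the rest of this section, $\n$ and $N$ are regarded over $\F$. Since $\gt t\subset\q_\gamma$, the kernel of $\hat\gamma|_{\n}$ is $\n_\gamma$. The next lemma is a quantitative form of Kirillov's induction \cite{Ki}. It is valid for any nilpotent Lie algebra $\n$ with an action of $T$ and any $T$-fixed $\gamma\in\n^*$.

\begin{lm}\label{filt}
There are weight vectors $e_{\pm1},\ldots,e_{\pm m}$ forming a basis of $\n$ modulo $\n_\gamma$, and real numbers $d_i=-d_{-i}$, such that $\hat\gamma(e_i,e_j)\ne0$ exactly when $j=-i$, and
\begin{equation}\label{ineq}
[e_i,e_j]\in\n_\gamma+\langle e_k\mid d_k<d_i+d_j\rangle,\qquad
[\n_\gamma,e_j]\subset\n_\gamma+\langle e_k\mid d_k<d_j\rangle .
\end{equation}
\end{lm}
\begin{proof}
If $\n_\gamma=\n$, take $m=0$. Otherwise, let $\gt i$ be the largest $T$-stable ideal of $\n$ contained in $\n_\gamma$. Choose a weight vector $e\notin\gt i$ with $[\n,e]\subset\gt i$. Then $e\notin\n_\gamma$ by the maximality of $\gt i$. By the Jacobi identity, the nonzero linear form $\hat\gamma(\,\cdot\,,e)$ vanishes on $[\n,\n]$. Its kernel $\n'$ is a $T$-stable ideal of codimension one, and the kernel of $\hat\gamma|_{\n'}$ is $\n_\gamma+\langle e\rangle$.

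Induction applied to $\n'$ gives $e_i$ and $d_i$ for $|i|<m$. Set $e_{-m}=e$, and choose a weight vector $e_m\notin\n'$ orthogonal to all $e_i$ with $|i|<m$. Take a positive $d_m$ that exceeds $2|d_i|$ for all $|i|<m$. Brackets with $e_{-m}$ lie in $\n_\gamma$. Brackets with $e_m$ lie in $\n'$, and they satisfy \eqref{ineq} because $d_m$ is large. The remaining brackets satisfy \eqref{ineq} modulo $e_{-m}$ by induction, and a component along $e_{-m}$ is permitted, again because $d_m$ is large.
\end{proof}

\subsection{A hyperplane arrangement}
Fix such $e_i$ and $d_i$. Let $w_i$ be the weight of $e_i$, so that $w_{-i}=-w_i$. The conditions \eqref{ineq} amount to finitely many strict inequalities. After a small perturbation, we may assume that $d_1,\ldots,d_m$ are linearly independent over $\mathbb Q$.

Let $\mathbb E$ be the real vector space spanned by the characters of $T$. For $\nu\in\mathbb E^*$, set
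\[
d_i(\nu)=d_i+\nu(w_i),\qquad \Pi(\nu)=\{i\mid d_i(\nu)>0\}\subset\{\pm1,\ldots,\pm m\}.
\]
The non-empty level sets of $\Pi$ are called {\it faces}. They are the faces of the arrangement of hyperplanes $d_i(\nu)=0$. Write $\phi\le\psi$ if $\Pi(\phi)\subset\Pi(\psi)$. This holds if $\phi$ meets the closure of $\psi$. A face $\psi$ is a {\it chamber} if $|\Pi(\psi)|=m$.

Let $I(\phi)$ be the set of $i>0$ such that $d_i(\nu)=0$ on $\phi$. The weights $w_i$ with $i\in I(\phi)$ are linearly independent, since an integral relation between them would give one between the numbers $d_i$. Call $J\subset I(\phi)\cup(-I(\phi))$ {\it admissible} if $J\cap(-J)=\varnothing$. Moving a point of $\phi$ slightly, we see that for each admissible $J$ there is a face $\phi_J$ with
\begin{equation}\label{adj}
\Pi(\phi_J)=\Pi(\phi)\cup J .
\end{equation}

\begin{lm}\label{subalg}
For any face $\phi$, the subspace $\n_\phi=\n_\gamma+\langle e_i\mid i\notin\Pi(\phi)\rangle$ is a $T$-stable subalgebra. If $\phi$ is a chamber, then $\gt t\oplus\n_\phi$ is a maximal isotropic subspace for $\hat\gamma$.
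\end{lm}
\begin{proof}
If $e_k$ occurs in $[e_i,e_j]$, then $w_k=w_i+w_j$. If it occurs in $[\n_\gamma,e_j]$, then $w_k=w_j$ by Lemma~\ref{gamma}. Hence \eqref{ineq} remains true when every $d_i$ is replaced by $d_i(\nu)$. This proves the first assertion. For a chamber, $\n_\phi$ contains exactly one vector from each pair $e_i,e_{-i}$.
\end{proof}

Set $N_\phi=\exp\n_\phi$ and $Y_\phi=Q/TN_\phi=N/N_\phi$. There are $Q$-equivariant maps $Y\to Y_\psi\to Y_\phi$ for $\phi\le\psi$. The image of $y\in Y$ in $Y_\phi$ is denoted by $y_\phi$. We regard $\F[Y_\phi]$ as a subalgebra of $\F{\cdot}\gS(\q)$. Clearing denominators, choose finite-dimensional $Q$-stable $\mK$-subspaces $U_\phi\subset\gS(\q)\cap\F[Y_\phi]$ such that
\begin{itemize}
\item[$\diamond$] $U_\phi$ generates $\F[Y_\phi]$ over $\F$ and contains a transcendence basis of $\cz$;
\item[$\diamond$] $U_\phi\subset U_\psi$ whenever $\phi\le\psi$.
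\end{itemize}

\begin{lm}\label{U}
{\sf (i)} The weights of $T$ on $U_\phi$ belong to $-\sum_{i\in\Pi(\phi)}\Z_{\ge0}w_i$.

{\sf (ii)} Let $\psi$ be a chamber. Let $y$ be a point of $\q^*$ over a field extension of $\mK$, whose coordinates are algebraically independent over $\mK$. Then the differentials $d_yf$ with $f\in U_\psi$ span a maximal isotropic subspace for $\hat y$.
\end{lm}
\begin{proof}
Part {\sf (i)} follows from {\sf (I3)}. In {\sf (ii)}, evaluation at $y$ embeds $\F$ in the given field and makes $y$ a point of $Y$. Write $y=n\gamma$ with $n\in N$. The common kernel of the differentials of a transcendence basis of $\cz$ is the tangent space of $Y$. Hence the common kernel of all $d_yf$ is the tangent space $\gt p{\cdot}y$ to the fibre of $Y\to Y_\psi$, where $\gt p=\mathrm{Ad}(n)(\gt t\oplus\n_\psi)$. The annihilator of $\gt p{\cdot}y$ is the $\hat y$-orthogonal complement of $\gt p$, which is $\gt p$.
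\end{proof}

\section{Pencils of skew-symmetric forms and residues}\label{sec-res}

Let $A,B$ be skew-symmetric forms on a finite-dimensional space $V$ over an algebraically closed field $\Omega$ of characteristic zero. Regard $\omega=A+tB$ as a form over $\Omega(t)$, and suppose that $\rk B=\rk\omega$. An {\it eigenvalue} is an element $\alpha\in\Omega$ with $\rk(A+\alpha B)<\rk\omega$. Let $C\subset V$ be the smallest subspace such that $\ker\omega\subset C\otimes\Omega(t)$.

The Jordan--Kronecker theorem, see \cite[Sect.~5]{BZ}, gives a decomposition $V=V_{\sf Kr}\oplus\bigoplus_\alpha V_\alpha$, orthogonal for $A$ and $B$, with the following properties. On $V_{\sf Kr}$, the rank of $A+\lambda B$ does not depend on $\lambda\in\Omega$. On $V_\alpha$, the form $B$ is non-degenerate and $B^{-1}(A+\alpha B)$ is nilpotent. Here $V_\alpha=0$ unless $\alpha$ is an eigenvalue. Finally, $C\subset V_{\sf Kr}$ and
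\begin{equation}\label{JK}
\dim C+\tfrac12\sum_\alpha\dim V_\alpha=\dim V-\tfrac12\rk\omega .
\end{equation}

For $\alpha\in\Omega$, put $s=t-\alpha$ and
\[
L=V[[s]],\qquad L^\vee=\{\xi\in V((s))\mid\omega(\xi,L)\subset\OO\}.
\]
Let $\Res$ denote the coefficient of $s^{-1}$. For a maximal $\omega$-isotropic $\KK$-subspace $\gt p\subset V((s))$, define
\[
\Lambda_\alpha(\gt p)=\Res(\gt p\cap L^\vee)\subset V .
\]

\begin{prop}\label{lag}
Let $\Sigma\subset\Omega$ be a non-empty finite set containing all eigenvalues. For each $\alpha\in\Sigma$, choose a maximal isotropic subspace $\gt p_\alpha\subset V((t-\alpha))$. Then $\sum_{\alpha\in\Sigma}\Lambda_\alpha(\gt p_\alpha)$ is isotropic for both $A$ and $B$, and its dimension is $\dim V-\frac12\rk\omega$.
\end{prop}
\begin{proof}
Let $\xi_-=\sum_{j\ge1}\xi_js^{-j}$ be the polar part of $\xi\in V((s))$. The condition $\xi\in L^\vee$ means that
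\begin{equation}\label{rec}
(A+\alpha B)\xi_j+B\xi_{j+1}=0\quad\text{for all } j\ge1 .
\end{equation}
In that case, $\omega(\xi_-,\,\cdot\,)=B(\xi_1,\,\cdot\,)$. Take $\xi\in\gt p_\alpha$ and $\eta\in\gt p_\beta$, each in the respective module $L^\vee$. Then
\[
\omega(\xi_-,\eta_-)=B(\xi_1,\eta_-)=B(\xi_-,\eta_1)
\]
is a rational function of $t$ vanishing at infinity. If $\alpha\ne\beta$, the last two expressions show that it has no poles. If $\alpha=\beta$, it differs from $\omega(\xi,\eta)=0$ by an element of $\OO$, and again it has no poles. Hence it is zero, and $B(\xi_1,\eta_j)=0$ for all $j$. By \eqref{rec} for $\eta$, also $A(\xi_1,\eta_1)=0$. This proves the isotropy.

Let $\gt k$ be the kernel of $\omega$ in $V((s))$. Then $\Res\gt k=C$, so $C\subset\Lambda_\alpha(\gt p_\alpha)$. On $V_{\sf Kr}$ and on $V_\beta$ with $\beta\ne\alpha$, the rank of $\omega$ does not drop at $s=0$. These summands contribute nothing to $L^\vee/(L+\gt k)$. On $V_\alpha$, the equations \eqref{rec} have a unique finite solution for each $\xi_1$. Hence $\Res$ induces an isomorphism
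\[
L^\vee/(L+\gt k)\xrightarrow{\ \sim\ }(C\oplus V_\alpha)/C .
\]
Choose a basis of the free $\OO$-module $(L+\gt k)/\gt k$ whose first half spans $\gt p_\alpha/\gt k$. In this basis, $\omega$ has a matrix $\left(\begin{smallmatrix}0&M\\-M^{\top}&*\end{smallmatrix}\right)$. The dimension of $L^\vee/(L+\gt k)$ is $2\ord_s\det M$, and the image of $\gt p_\alpha\cap L^\vee$ in it has dimension $\ord_s\det M$. Thus $\Lambda_\alpha(\gt p_\alpha)/C$ is a subspace of half dimension in $(C\oplus V_\alpha)/C$. Now apply \eqref{JK}.
\end{proof}

\section{Invariants of quotients of the current algebra}\label{sec-cur}

\subsection{The generic line}\label{sub-line}
Let $\Omega$ be an algebraic closure of $\mK(\q^*)$, and let $x\in\q^*\otimes\Omega$ be the tautological point. Each $u\in\Omega$ has a differential $du\in V:=\q\otimes\Omega$. The two Poisson brackets extend to $\Omega$, where they are given by the forms $A=\hat x$ and $B=\hat a$. Set $y=x+ta$, so that $\omega=\hat y$. Since $a$ is regular, Section~\ref{sec-res} applies.

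Let $\cF\subset\gS(\q)$ be the algebra generated by the coefficients of the polynomials $c(x+ta)$ with $c\in\cz$. Let $\K\subset\Omega$ be the algebraic closure of its quotient field. The vectors $d_yc$ span $\ker\omega$ over $\Omega(t)$, and therefore
\begin{equation}\label{core}
\langle du\mid u\in\K\rangle_\Omega=C .
\end{equation}
By {\sf (I2)}, some nonzero $c_0\in\cz$ vanishes on all singular elements. Let $\Sigma$ consist of $0$ and the roots of $c_0(x+ta)\in\cF[t]$. This is a finite subset of $\K$ containing all eigenvalues. It is stable under the Galois group of $\Omega$ over $\mK(\q^*)$.

\subsection{Jets of the generic line}
Fix $\alpha\in\Sigma$ and put $s=t-\alpha$. Let $Q_k$ be the connected solvable $\K$-group with points $Q(\K[t]/(s^k))$. Its Lie algebra is the Takiff algebra $(\q\otimes\K)[t]/(s^k)$, and $T$ is a maximal torus in it.

For a face $\phi$, the group $Q_k$ acts linearly on $U_\phi^*\otimes\K[t]/(s^k)$. The map $f\mapsto f(y)\bmod s^k$ is an $\Omega$-point $z_{\phi,k}$ of this space. Its coordinates are Taylor coefficients of the polynomials $f(x+ta)$ at $t=\alpha$, and they belong to $\K{\cdot}\gS(\q)$.

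Let $X_{\phi,k}$ be the smallest closed $Q_k$-stable $\K$-subvariety containing $z_{\phi,k}$. It is irreducible, because $Q_k$ is connected. The minimality has the following consequence.
\begin{itemize}
\item[$(\diamond)$] Each non-empty open $Q_k$-stable $\K$-subvariety of $X_{\phi,k}$ contains $z_{\phi,k}$, and hence also $\theta(z_{\phi,k})$ for all $\theta\in\Aut(\Omega/\K)$.
\end{itemize}
In particular, rational invariants are defined at $z_{\phi,k}$, and semi-invariants do not vanish there. For $\phi\le\psi$ and $k\le l$, the natural map $X_{\psi,l}\to X_{\phi,k}$ is dominant and takes $z_{\psi,l}$ to $z_{\phi,k}$. Set
\[
P_\phi=\bigcup_k\{\Phi(z_{\phi,k})\mid\Phi\in\K[X_{\phi,k}]^{Q_k}\},\qquad
E_\phi=\bigcup_k\{\Phi(z_{\phi,k})\mid\Phi\in\K(X_{\phi,k})^{Q_k}\}.
\]
Then $P_\phi$ is a $\K$-subalgebra of $\K{\cdot}\gS(\q)$, and $E_\phi$ is a subfield of $\Omega$ containing $P_\phi$. If $\phi\le\psi$, then $E_\phi\subset E_\psi$. We write $P_\phi(\alpha)$ and $E_\phi(\alpha)$ when $\alpha$ varies.

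\begin{prop}\label{diff}
Let $\psi$ be a chamber, and let $\gt p\subset V((s))$ be the span of the vectors $d_yf$ with $f\in U_\psi$. Then $\gt p$ is maximal isotropic, and $\langle du\mid u\in E_\psi\rangle_\Omega=\Lambda_\alpha(\gt p)$.
\end{prop}
\begin{proof}
The first assertion is Lemma~\ref{U}{\sf (ii)}. Write $X=X_{\psi,k}$ and $z=z_{\psi,k}$. Let $\{f_i\}$ be a basis of $U_\psi$. For $0\le j<k$, let $f_{i,j}$ be the coordinate on the ambient space of $X$ whose value at $z$ is $\Res s^{-j-1}f_i(y)$. To a covector $\beta=\sum c_{i,j}\,df_{i,j}$ with $c_{i,j}\in\Omega$, attach
\[
\xi_\beta=\sum c_{i,j}\,s^{-j-1}d_yf_i\in\gt p .
\]
Since $d_yf_i\in L$, each element of $\gt p$ is congruent modulo $L$ to some $\xi_\beta$, provided that $k$ is large enough. For $\zeta\in L$, the value of $\beta$ on $\zeta{\cdot}z$ is $\Res\omega(\xi_\beta,\zeta)$. Hence $\xi_\beta\in L^\vee$ if and only if $\beta$ vanishes on the tangent space to the orbit $Q_kz$. So $\Lambda_\alpha(\gt p)$ consists of the residues $\Res\xi_\beta$ for such $\beta$ and all $k$.

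By {\sf (I1)} and $(\diamond)$, the space of these $\beta$ is spanned by the differentials $d_z\Phi$, where $\Phi$ is a rational function over $\K$ on the ambient space, defined at $z$, whose restriction to $X$ is invariant. Here the functions vanishing on $X$ are included. By the chain rule and \eqref{core},
\[
d\big(\Phi(z)\big)\equiv\Res\xi_{d_z\Phi}\pmod C ,
\]
because $\alpha$ and the coefficients of $\Phi$ belong to $\K$. Thus the two subspaces in question agree modulo $C$. Both of them contain $C$.
\end{proof}

\begin{ex}\label{osc}
Let $\q$ have a basis $h,u_1,u_2,v_1,v_2,z$ with $[h,u_i]=u_i$, $[h,v_i]=-v_i$, $[u_i,v_i]=z$, and let $a=z^*$. Then $\bb(\q)=4$, the algebra $\cz$ is generated by $z$ and $hz+u_1v_1+u_2v_2$, and $\cF=\mK[z,h,u_1v_1+u_2v_2]$. One function is missing. The only eigenvalue is $\alpha=-z$.

The arrangement consists of two points on a line. Up to renumbering, the three chambers correspond to the fibrations given by $(u_1,u_2)$, $(u_1,v_2)$, and $(v_1,v_2)$. They supply the functions $u_1/u_2$, $u_1v_2$, and $v_1/v_2$, respectively. Only the middle chamber leads to a polynomial.
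\end{ex}

\section{Cones of weights and polynomial integrals}\label{sec-bal}

We keep $\alpha$ fixed. Let $\sigma_\phi\subset\mathbb E$ be the convex cone generated by the weights of all semi-invariants of $Q_k$ in $\K[X_{\phi,k}]$, for all $k$. By the dominance of the maps $X_{\psi,k}\to X_{\phi,k}$ and Lemma~\ref{U}{\sf (i)},
\begin{equation}\label{cones}
\sigma_\phi\subset\sigma_\psi\ \text{ if }\ \phi\le\psi,\qquad\text{and}\qquad
\sigma_\phi\subset-\sum_{i\in\Pi(\phi)}\R_{\ge0}w_i .
\end{equation}
Call $\phi$ {\it balanced} if $\sigma_\phi$ is a linear subspace.

\begin{lm}\label{frac}
If $\phi$ is balanced, then $E_\phi$ is the quotient field of $P_\phi$.
\end{lm}
\begin{proof}
By {\sf (I2)}, a nonzero rational invariant equals $\Phi_1/\Phi_2$, where $\Phi_1,\Phi_2$ are semi-invariants of some weight $w$. Since $-w\in\sigma_\phi$ and all weights are integral, there is a semi-invariant $\Phi_3$ of weight $-lw$ with $l\ge1$, possibly for a larger $k$. Multiply the numerator and the denominator by $\Phi_2^{l-1}\Phi_3$.
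\end{proof}

\subsection{Existence of a balanced face}
The next argument uses nothing but \eqref{cones}.

\begin{prop}\label{brouwer}
There is a balanced face.
\end{prop}
\begin{proof}
Identify $\mathbb E$ and $\mathbb E^*$ with the Euclidean space $\R^r$. For each face $\phi$, choose a point $g_\phi$ in the relative interior of $\sigma_\phi$. Write $g_\phi=-\sum_{i\in\Pi(\phi)}c_iw_i$ with $c_i\ge0$. If $\Pi(\phi)\subset\Pi(\nu)$, then $\nu(g_\phi)=\sum c_i(d_i-d_i(\nu))\le\sum c_id_i$. Hence there is a constant $D$ such that
\begin{equation}\label{D}
\nu(g_\phi)\le D\quad\text{whenever}\quad\Pi(\phi)\subset\Pi(\nu).
\end{equation}
Let $\Delta$ be the union of the convex hulls of $\{g_{\phi_0},\ldots,g_{\phi_l}\}$ over all chains $\phi_0<\ldots<\phi_l$. It is compact. We claim that $0\in\Delta$.

For $R>0$, the arrangement cuts the cube $[-R,R]^r$ into a polytopal complex. Define a map $g$ from the cube to $\R^r$ as follows. At the barycentre of a cell whose relative interior lies in $\phi$, its value is $g_\phi$. On each simplex of the barycentric subdivision, it is affine. Then $g$ is continuous and takes values in $\Delta$. Moreover, $g(\nu)$ is a convex combination of points $g_\phi$ with $\Pi(\phi)\subset\Pi(\nu)$, so $\nu(g(\nu))\le D$ by \eqref{D}.

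Send $\nu$ to the point of the cube nearest to $\nu+g(\nu)$. By Brouwer's theorem, this map has a fixed point $\nu$. For it, $\nu'(g(\nu))\le\nu(g(\nu))\le D$ for all $\nu'$ in the cube, and therefore $R\,\|g(\nu)\|\le D$. Since $R$ is arbitrary, $0\in\Delta$.

Thus $\sum_{j=0}^l c_jg_{\phi_j}=0$ for some chain and some positive $c_j$. By \eqref{cones}, $-g_{\phi_l}\in\sigma_{\phi_l}$. Then $0$ lies in the relative interior of $\sigma_{\phi_l}$, so this cone is a subspace.
\end{proof}

\subsection{Comparison of adjacent faces}
A balanced face need not be a chamber. In order to use Proposition~\ref{diff}, we compare a face $\phi$ with the faces $\psi\ge\phi$. Let $W_\phi$ be the linear span of $\sigma_\phi$. Let $T_\phi\subset T$ be the largest subtorus on which all characters lying in $W_\phi$ are trivial.

Evaluation at $y$ embeds $\F$ in $\K((s))$. With respect to this embedding, $y$ is an $\KK$-point of $Y$. The group $Q(\OO)$ acts on $Y_\phi(\KK)$. So does $\Aut(\Omega/\K)$, through the coefficients of Laurent series. A point of $Y_\phi(\KK)$ is determined by the values of the functions from $U_\phi$.

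\begin{lm}\label{arcs}
{\sf (i)} There is $g\in Q(\OO)$ such that $(gy)_\phi$ is fixed by $T_\phi(\KK)$.

{\sf (ii)} If $\theta\in\Aut(\Omega/E_\phi)$, then $(\theta y)_\phi$ and $y_\phi$ are conjugate under $Q(\OO)$.
\end{lm}
\begin{proof}
In {\sf (i)}, we need $f(gy)=0$ for all $f\in U_\phi$ of nonzero $T_\phi$-weight. In {\sf (ii)}, we need $g$ with $f(gy)=\theta(f(y))$ for all $f\in U_\phi$. Both conditions are countable systems of polynomial equations in the Taylor coefficients of $g$. Since $\Omega$ is uncountable, the Nullstellensatz holds for countably generated $\Omega$-algebras. As $Q(\OO)$ maps onto $Q_k(\Omega)$, it suffices to solve the equations modulo $s^k$ for each $k$.

For {\sf (i)}, apply Lemma~\ref{fixed} and $(\diamond)$ to $X_{\phi,k}$. For {\sf (ii)}, note that $z_{\phi,k}$ and $\theta(z_{\phi,k})$ lie in the open subset of {\sf (I1)}, and that every rational invariant takes the same value at them. Hence they belong to one orbit.
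\end{proof}

\begin{prop}\label{compare}
Suppose that $\phi\le\psi$, and set $J=\Pi(\psi)\setminus\Pi(\phi)$.

{\sf (i)} We have $\sigma_\psi\subset W_\phi-\sum_{j\in J}\R_{\ge0}w_j$.

{\sf (ii)} If the weights $w_j$ with $j\in J$ are linearly independent modulo $W_\phi$, then $E_\psi$ is algebraic over $E_\phi$.
\end{prop}
\begin{proof}
Take $g$ from Lemma~\ref{arcs}{\sf (i)}. Let $F$ be the fibre of $Y_\psi\to Y_\phi$ over $(gy)_\phi$, regarded as a variety over $\KK$. By {\sf (I3)}, $(gy)_\phi=nN_\phi$, where $n\in N(\KK)$ commutes with $T_\phi$. Hence $F=nN_\phi/N_\psi$. Using {\sf (I3)} once more, we identify $F$, as a $T_\phi$-variety, with a vector space having the weights $w_j|_{T_\phi}$, $j\in J$.

{\sf (i)} Let $\Gamma$ be the monoid generated by these weights. For $f\in U_\psi$, the function $h\mapsto f(hgy)$ on $T_\phi(\Omega)$ is a linear combination of characters from $\Gamma$. So are its Taylor coefficients and all polynomials in them. Let $\Phi\in\K[X_{\psi,k}]$ be a semi-invariant of weight $w$. Then $\Phi(hgz_{\psi,k})=w(h)^{-1}\Phi(gz_{\psi,k})$, and $\Phi(gz_{\psi,k})\ne0$ by $(\diamond)$. Hence $-w|_{T_\phi}\in\Gamma$, as required.

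{\sf (ii)} The homomorphism $T_\phi\to\mathbb G_m^J$ given by the weights $w_j$ is surjective. It is also surjective on $\OO$-points, since the group $\OO^\times$ is divisible. Therefore the $T_\phi(\OO)$-orbit of a point of $F(\KK)$ is determined by the orders of its coordinates, and there are only countably many such orbits.

Let $\theta\in\Aut(\Omega/E_\phi)$. By Lemma~\ref{arcs}{\sf (ii)}, the point $(\theta y)_\psi$ is $Q(\OO)$-conjugate to a point of $F$. Thus all the points $(\theta y)_\psi$ lie in countably many $Q(\OO)$-orbits. If $u=\Phi(z_{\psi,k})\in E_\psi$, then $\theta(u)=\Phi(\theta(z_{\psi,k}))$ depends only on the orbit of $(\theta y)_\psi$. So $u$ has at most countably many conjugates over $E_\phi$. If $u$ were transcendental over $E_\phi$, then every $u+c$ with $c\in\mK$ would be a conjugate. This is impossible, because $\mK$ is uncountable.
\end{proof}

\begin{prop}\label{good}
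There are a face $\phi$ and a chamber $\psi\ge\phi$ such that $E_\psi$ is algebraic over $P_\phi$.
\end{prop}
\begin{proof}
By Proposition~\ref{brouwer}, we can choose a balanced face $\phi$ that is maximal among the balanced faces. Then $\sigma_\phi=W_\phi$. Let $j\in I(\phi)\cup(-I(\phi))$. In the notation of \eqref{adj}, Proposition~\ref{compare}{\sf (i)} gives
\[
W_\phi\subset\sigma_{\phi_{\{j\}}}\subset W_\phi-\R_{\ge0}w_j .
\]
The first inclusion is strict by the maximality of $\phi$. Hence $-w_j\in\sigma_{\phi_{\{j\}}}$. It follows from \eqref{cones} and Proposition~\ref{compare}{\sf (i)} that
\[
\sigma_{\phi_J}=W_\phi-\sum_{j\in J}\R_{\ge0}w_j\quad\text{for every admissible } J .
\]
Assume that the weights $w_i$ with $i\in I(\phi)$ are linearly dependent modulo $W_\phi$. Since $w_{-i}=-w_i$, there is a non-empty admissible $J$ such that $\sum_{j\in J}c_jw_j\in W_\phi$ with all $c_j>0$. Then $\phi_J$ is balanced, which contradicts the choice of $\phi$.

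Thus Proposition~\ref{compare}{\sf (ii)} applies to the chamber $\psi=\phi_{I(\phi)}$. Together with Lemma~\ref{frac}, it gives the result.
\end{proof}

\subsection{Complete subalgebras}

\begin{thm}\label{main}
Let $\q$ be a finite-dimensional solvable Lie algebra over an algebraically closed field of characteristic zero, and let $a\in\q^*$. Then there are algebraically independent polynomials $H_1,\ldots,H_{\bb(\q)}\in\gS(\q)$ such that $\{H_i,H_j\}=\{H_i,H_j\}_a=0$ for all $i,j$.
\end{thm}
\begin{proof}
By Proposition~\ref{red}, we may work under the assumptions made at the end of Section~\ref{sec-prel}. Let $\Theta$ be the Galois group of $\Omega$ over $\mK(\q^*)$. It preserves $\K$ and $\Sigma$, and it fixes $x$ and $a$. The group $Q$ and the modules $U_\phi$ are defined over $\mK$. Hence
\[
\theta(P_\phi(\alpha))=P_\phi(\theta\alpha)\quad\text{and}\quad\theta(E_\psi(\alpha))=E_\psi(\theta\alpha)\quad\text{for all }\theta\in\Theta .
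\]
So we can choose pairs $(\phi_\alpha,\psi_\alpha)$ as in Proposition~\ref{good} that depend only on the $\Theta$-orbit of $\alpha\in\Sigma$. Let $P\subset\K{\cdot}\gS(\q)$ be the algebra generated by all $P_{\phi_\alpha}(\alpha)$. It is $\Theta$-stable and contains $\K$.

The differentials of the elements of $P_{\phi_\alpha}(\alpha)$ and of $E_{\psi_\alpha}(\alpha)$ span the same subspace of $V$. By Proposition~\ref{diff}, this subspace is $\Lambda_\alpha(\gt p_\alpha)$ for a maximal isotropic $\gt p_\alpha$. Proposition~\ref{lag} and \eqref{b} now show that both brackets vanish on $P$, and that $\trdeg_{\mK}P=\bb(\q)$.

It remains to descend to $\gS(\q)$. Let $\gS'$ be the localisation of $\gS(\q)$ at $\cF\setminus\{0\}$. It is integrally closed, and $\K{\cdot}\gS(\q)$ is integral over it. Therefore the minimal polynomial of any $u\in P$ over $\mK(\q^*)$ has coefficients in $\gS'$. These coefficients are symmetric functions of the conjugates of $u$, so they belong to $P$ as well. After multiplication by a nonzero element of $\cF\subset P$, they lie in $\ca:=P\cap\gS(\q)$. Thus $P$ is algebraic over $\ca$, and $\ca$ is a complete $a$-commutative subalgebra.
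\end{proof}

Any $2$-cocycle $\varkappa\in\bigwedge^2\q^*$ defines a constant Poisson bracket $\{\,\,,\,\}_\varkappa$ on $\gS(\q)$, compatible with $\{\,\,,\,\}$. A general member of the resulting pencil has rank $\boldsymbol r=\max_x\rk(\hat x+\varkappa)$.

\begin{cl}\label{cocycle}
If $\q$ is solvable, then $\gS(\q)$ contains $\dim\q-\frac12\boldsymbol r$ algebraically independent polynomials that commute with respect to $\{\,\,,\,\}$ and $\{\,\,,\,\}_\varkappa$.
\end{cl}
\begin{proof}
The central extension $\tilde\q=\q\oplus\mK z$ defined by $\varkappa$ is solvable, and $\bb(\tilde\q)=\dim\q+1-\frac12\boldsymbol r$. Apply Theorem~\ref{main} to $\tilde\q$ and $a=z^*$, and restrict the polynomials to a general hyperplane $z=c$. The transcendence degree drops by at most one. The two brackets restrict to $\{\,\,,\,\}+c\{\,\,,\,\}_\varkappa$ and $\{\,\,,\,\}_\varkappa$.
\end{proof}

\subsection{Concluding remarks}

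\begin{Rem}
{\sf (i)} If $\q$ is nilpotent, then $(\ast)$ holds with $T=\{1\}$. There is just one face, and it is a balanced chamber. Propositions~\ref{brouwer}--\ref{good} are not needed in this case.

{\sf (ii)} The proof gives neither formulas for the polynomials $H_i$ nor bounds on their degrees. It would be useful to have a description of the balanced faces in terms of $\q$ and the singular divisors of $\q^*$.

{\sf (iii)} We make no claim about the conjecture for non-solvable Lie algebras. Proposition~\ref{lag} does not depend on solvability, but the construction of the varieties $Y_\phi$ and the passage from rational invariants to polynomial ones both do.
\end{Rem}

\end{document}
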